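\documentclass{amsart}
\usepackage{amssymb}

\newcommand\RR{\mathbb{R}}
\newcommand\Nat{\mathbb{N}}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\CI{{\mathcal C}^{\infty}}
\newcommand\cA{{\mathcal A}}
\newcommand\cF{{\mathcal F}}
\newcommand\cK{{\mathcal K}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cP{{\mathcal P}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\re{\operatorname{Re}}
\newcommand\Id{\operatorname{Id}}
\newcommand\supp{\operatorname{supp}}
\newcommand\diag{\operatorname{diag}}
\newcommand\Div{\operatorname{div}}
\newcommand\WF{\operatorname{WF}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

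\begin{document}

\title[Scattering on asymptotically de Sitter-like spaces]{Scattering on
asymptotically de Sitter-like spaces by geometric optics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vasy's theorems on the Klein-Gordon equation on
asymptotically de Sitter-like spaces: solutions have expansions at infinity
with freely prescribable leading coefficients, and the scattering operator is
an invertible elliptic Fourier integral operator. The proof uses ordinary
geometric optics until the distance to the boundary is one wavelength, and
removes the error with the basic energy estimate. It also applies when the
indicial roots differ by an integer.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a compact manifold of dimension $n\geq 2$ with boundary $Y$ and
boundary defining function $x$. Let $g$ be a metric of signature $(1,n-1)$ on
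$X^\circ$ such that, in a collar $[0,\ep)_x\times Y$,
\begin{equation*}
g=\frac{dx^2-h}{x^2}.
\end{equation*}
Here $h$ is a symmetric 2-cotensor, smooth up to $Y$, whose value at $Y$ has
no $dx$ components and is a Riemannian metric $h_0$ on $Y$. We study
$P=\square-\lambda$, where $\square=-\Div_g\operatorname{grad}_g$ and
$\lambda\in\RR$, under the global hypotheses of Vasy \cite{Vasy}:
\begin{itemize}
\item[(A1)] $Y$ is the disjoint union of two open and closed subsets
$Y_+$, $Y_-$;
\item[(A2)] every null bicharacteristic has one end at $Y_+$ and the other
at $Y_-$.
\end{itemize}
By Geroch's work \cite{Geroch}, $X^\circ$ is then globally hyperbolic, with a
time function whose level sets are compact spacelike Cauchy hypersurfaces. As
in \cite{Vasy}, we regard this as part of the setting. Throughout, $S$ is such
a hypersurface and $V$ is a vector field transversal to it. The smooth
solutions of $Pu=0$ are parameterized by their Cauchy data
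$(u|_S,Vu|_S)\in\CI(S)^2$.

Write $\Nat=\{0,1,\ldots\}$ and
\begin{equation*}
s_\pm=\frac{n-1}{2}\pm\nu,\qquad
\nu=\sqrt{\frac{(n-1)^2}{4}-\lambda}\in[0,\infty)\cup i(0,\infty).
\end{equation*}

\begin{thm}\label{thm:asymp}(See Section~\ref{sec:Cauchy}.)
Every solution $u\in\CI(X^\circ)$ of $Pu=0$ satisfies
\begin{equation}\label{eq:expansion}\begin{aligned}
&u\in x^{s_-}\CI(X)+x^{s_+}\CI(X)&&\text{if }2\nu\notin\Nat,\\
&u\in x^{s_-}\CI(X)+x^{s_+}\log x\,\CI(X)&&\text{if }2\nu\in\Nat.
\end{aligned}\end{equation}
Let $g_\pm\in\CI(Y)$ be the coefficient of $x^{s_\pm}$ in this expansion,
except that for $\nu=0$, $g_-$ is the coefficient of $x^{s_-}\log x$. The map
from Cauchy data to $(g_+,g_-)|_{Y_+}$ is a topological isomorphism
$\CI(S)^2\to\CI(Y_+)^2$. The same holds at $Y_-$.
\end{thm}

This defines the scattering operator
$\cS:(g_+,g_-)|_{Y_+}\mapsto(g_+,g_-)|_{Y_-}$. The coefficient of
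$x^{s_+}\log x$ in \eqref{eq:expansion} turns out to be $Gg_-$ for a
differential operator $G$ on $Y$, with $G=0$ if $2\nu\notin\Nat$. Let
$\Lambda$ be the square root of the positive Laplacian of $h_0$, redefined to
be the identity on locally constant functions, and define $\Lambda_S$ on $S$
in the same way. We normalize the data by
\begin{equation}\label{eq:normalize}\begin{gathered}
\cN(g_+,g_-)=\big(\Lambda^{n/2-s_+}(g_+-(\log\Lambda)Gg_-),\
\Lambda^{n/2-s_-}g_-\big),\\
R_Su=(\Lambda_S(u|_S),Vu|_S),\qquad \tilde\cS=\cN\cS\cN^{-1}.
\end{gathered}\end{equation}

The nonzero null covectors form two half cones, $\Sigma_1$ and
$\Sigma_2=-\Sigma_1$. We let $\Sigma_1$ be the one on which the variable dual
to $x$ is positive near $Y_+$. Since $\bar g=x^2g$ is smooth and
non-degenerate on $X$, the bicharacteristics extend to the boundary. Lift a
covector on $Y_+$ to $\Sigma_\ell$, follow the bicharacteristic to $Y_-$, and
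restrict to $TY_-$. This gives canonical transformations
\begin{equation*}
\kappa_\ell:T^*Y_+\setminus o\to T^*Y_-\setminus o,\qquad \ell=1,2.
\end{equation*}
On cosphere bundles $\kappa_1$ is the classical scattering map
$\cS_{\mathrm{cl}}$ of \cite{Vasy}, while
$\kappa_2(\alpha)=-\kappa_1(-\alpha)$ describes the same light rays with the
covectors reversed. Below, $\equiv$ denotes equality modulo smoothing
operators, inverses of elliptic operators in such relations are parametrices,
and all symbols are of type $(1,0)$.

\begin{thm}\label{thm:FIO}(See Section~\ref{sec:scattering}.)
For every $\lambda\in\RR$, $\tilde\cS$ is an invertible elliptic Fourier
integral operator of order $0$ associated to the classical scattering
relation. More precisely,
\begin{equation}\label{eq:factor}
\tilde\cS\equiv B'\begin{bmatrix}U_1&0\\0&U_2\end{bmatrix}B^{-1},
\end{equation}
where $B$, $B'$ are elliptic $2\times2$ pseudodifferential operators of order
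$0$ on $Y_+$, resp.\ $Y_-$, and $U_\ell$ is an elliptic Fourier integral
operator of order $0$ associated to the graph of $\kappa_\ell$. In particular
$\cS$ is a Fourier integral operator.

The maps from $R_Su$ to $\cN(g_+,g_-)|_{Y_\pm}$ are likewise invertible
elliptic Fourier integral operators of order $0$, associated to the
bicharacteristic flow from $S$ to $Y_\pm$.
\end{thm}

\begin{rem}
Theorem~\ref{thm:asymp}, and Theorem~\ref{thm:FIO} for $2\nu\notin\Nat$, are
the main results of \cite{Vasy}: Theorems~1.1, 1.2 and 1.4 of the arXiv
version, with the converse stated after the first of these. When $G=0$,
\eqref{eq:normalize} is the normalization used there, once a misprinted
exponent $-s_-+n/4$ is read as $-s_-/2+n/4$. Both halves of the light cone
enter the canonical relation there too, as the proof in
\cite[Section~7]{Vasy} shows. For $2\nu\in\Nat$ and general $g$, the Fourier
integral property is expected in \cite{Vasy} but not proved.
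\end{rem}

Vasy derives Theorem~\ref{thm:asymp} from positive commutator estimates in the
0-calculus, a conormal regularity theorem and a Carleman estimate. For
Theorem~\ref{thm:FIO} he builds the Poisson kernel on a blow-up of
$X\times Y_+$. This requires the meromorphic continuation of a resolvent on
hyperbolic space and the location of its poles. Baskin \cite{Baskin}
constructs the fundamental solution by related geometric methods, and
\cite{Vasy:Poisson} uses Theorem~\ref{thm:FIO} as an input in relating $\cS$
to asymptotically Minkowski scattering.

The ingredients used here are older. Theorem~\ref{thm:asymp} belongs to the
theory of Fuchsian hyperbolic equations, see Tahara \cite{Tahara}, and our
proof by an energy estimate and the Frobenius method is the usual one in that
subject. The Frobenius step also appears in \cite[Section~4]{Vasy}. The
oscillatory ansatz is that of Lax \cite{Lax}. Symbols graded by powers of
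(time)$\times$(frequency), and the division of phase space according to the
size of this product, are familiar from degenerate problems; see Boutet de
Monvel \cite{Boutet}, Alinhac \cite{Alinhac}, Yagdjian \cite{Yagdjian} and,
closest to our situation, the work of Bove, Lewis and Parenti \cite{BLP} on
Fuchsian operators. The correction by $\log\Lambda$ in \eqref{eq:normalize} is
taken from Cicortas \cite{Cicortas}. He used it, with energy estimates in the
same two frequency regimes, to obtain a scattering isomorphism of Sobolev
spaces for the wave equation on de Sitter space with $n\geq5$ odd.

The simplification comes from solving \emph{towards} the boundary, so that no
model problem with prescribed asymptotics has to be inverted. At frequency
$\eta$, the error in Lax's construction decays rapidly in $x|\eta|$. On such a
term the curved phase may be replaced by the linear one, $y\cdot\eta$. The
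energy grows only like a fixed power of $1/x$, so the correction which removes
the error is again $e^{iy\cdot\eta}$ times a symbol. The boundary data of the
resulting exact solutions are therefore given by a pseudodifferential
operator. This is the operator $B$ in \eqref{eq:factor}, and it is elliptic
because the two Hankel functions are linearly independent. We use no result of
\cite{Vasy}. From microlocal analysis we need only the standard calculus on
manifolds without boundary and the interior facts listed at the start of
Section~\ref{sec:scattering}.

Section~\ref{sec:energy} contains the energy estimate and
Section~\ref{sec:expansions} the Frobenius argument. Each is used twice: in
Section~\ref{sec:Cauchy} for smooth functions, and in Section~\ref{sec:optics}
for symbols. Section~\ref{sec:scattering} assembles the scattering operator.

\section{Conformal geometry and the energy estimate}\label{sec:energy}
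The boundary is spacelike for $\bar g$, and $dx$ has unit length there.
Gaussian normal coordinates give a collar $[0,t_0]_t\times Y$, $t_0\leq1/2$,
on which $\bar g=dt^2-h_t$, with $h_t$ a smooth family of metrics on $Y$. The
function $x/t$ is smooth and equals $1$ on $Y$. The slices
$\{t\}\times Y_+$ and $\{t\}\times Y_-$, $t>0$, are Cauchy hypersurfaces. Thus
a solution in the collar of $Y_+$, or of $Y_-$, extends uniquely to $X^\circ$.

Let $dh_t$ be the Riemannian density, take divergences with respect to
$dt\,dh_0$, and set
\begin{equation*}
\rho=x^{1-n/2}(dh_t/dh_0)^{1/2},\qquad A=A(t)=-\Div h_t^{-1}d_Y,\qquad
\theta=t\pa_t.
\end{equation*}
Then $-\square u=x^2\rho^{-2}\Div(\rho^2\bar g^{-1}du)$. Hence $Pu=0$ is
equivalent to $Lw=0$, where $w=\rho u$ and
\begin{equation*}
L=t^2(\pa_t^2+A)+q,\qquad
q=(t/x)^2\lambda-t^2\rho^{-1}(\pa_t^2+A)\rho.
\end{equation*}
The function $q$ is smooth up to $t=0$, where it has the constant value
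$q_0=\lambda-\frac{n(n-2)}4=\frac14-\nu^2$. With $\sigma_\pm=\frac12\pm\nu$ we
thus have
\begin{equation}\label{eq:L}
L=I(\theta)+t^2A+(q-q_0),\qquad I(\theta)=(\theta-\sigma_+)(\theta-\sigma_-).
\end{equation}

Using the norm of $L^2(Y,dh_0)$ at fixed $t$, define the energy by
\begin{equation*}
E(w)^2=\|\theta w\|^2+t^2\langle Aw,w\rangle+\|w\|^2.
\end{equation*}
Fix finitely many vector fields spanning $TY$. Let $E_k(w)$ be the sum of the
$E(Zw)$ over all products $Z$ of at most $k$ of them.

\begin{lemma}\label{lemma:energy}
There are $N\geq1$ and constants $C_k$ such that, for
$w\in\CI((0,t_0]\times Y)$ and almost every $t$,
\begin{align}
|\theta E(w)|&\leq NE(w)+\|Lw\|,\label{eq:energy}\\
|\theta E_k(w)|&\leq (N+C_kt)E_k(w)+C_k\|Lw\|_{H^k}.\label{eq:energy-k}
\end{align}
\end{lemma}

\begin{proof}
Since $\theta^2w+t^2Aw=Lw+\theta w-qw$,
\begin{equation*}
\theta (E^2)=2\re\langle Lw+\theta w+(1-q)w,\theta w\rangle
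+t^2\langle(2A+t\pa_tA)w,w\rangle.
\end{equation*}
This is bounded in absolute value by $2NE^2+2E\|Lw\|$, which gives
\eqref{eq:energy}. If $Z$ has order at most $k$, then, as $q-q_0=O(t)$,
\begin{equation*}
\|[L,Z]w\|\leq C(t^2\|w\|_{H^{k+1}}+t\|w\|_{H^k})\leq C'tE_k(w).
\end{equation*}
Apply \eqref{eq:energy} to each $Zw$ and sum to get \eqref{eq:energy-k}.
\end{proof}

It is important that $N$ does not depend on $k$. By Gronwall's lemma, an
inequality $|\theta E|\leq(N+Ct)E+F$ implies, for all $t,t_1\in(0,t_0]$,
\begin{equation}\label{eq:Gronwall}
E(t)\leq e^{Ct_0}\Big(\Gamma(t,t_1)E(t_1)
+\Big|\int_{t_1}^t\Gamma(t,s)F(s)\,\frac{ds}{s}\Big|\Big),\qquad
\Gamma(t,s)=\max\Big(\frac ts,\frac st\Big)^N.
\end{equation}

\section{Expansions at the boundary}\label{sec:expansions}
Let $\cF$ be one of two Fr\'echet algebras: $\CI(Y)$, or the space
$S^0(O\times\RR^{n-1})$ of symbols $b(y,\eta)$ over a coordinate patch $O$.
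Let $\cA^a$ consist of the smooth functions $w:(0,t_0]\to\cF$ such that
$t^{-a}\theta^kw$ is bounded for every $k$. Elements of $\bigcap_a\cA^a$ are
called flat. With $\CI=\CI([0,t_0];\cF)$, put
\begin{equation*}
\cP=\begin{cases}t^{\sigma_-}\CI+t^{\sigma_+}\CI,&2\nu\notin\Nat,\\
t^{\sigma_-}\CI+t^{\sigma_+}\log t\,\CI,&2\nu\in\Nat.\end{cases}
\end{equation*}
The nullspace of $I(\theta)$ is spanned by $e_\pm=t^{\sigma_\pm}$, except that
$e_-=t^{1/2}\log t$ if $\nu=0$. The \emph{data} of $w\in\cP$ are the
coefficients $c_\pm\in\cF$ of $e_\pm$ in its expansion. We also write
$c_{\log}$ for the coefficient of $t^{\sigma_+}\log t$.

\begin{lemma}\label{lemma:Frobenius}
Suppose that $L=I(\theta)+tQ$, where $Q$ is a differential operator in $y$
with coefficients in $\CI([0,t_0];\cF)$.
\begin{enumerate}
\item For each $c=(c_+,c_-)\in\cF^2$ there is $w_c\in\cP$ with data $c$ such
that $Lw_c$ is flat. Its expansion is uniquely determined by $c$.
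\item If $w\in\cA^a$ for some $a$ and $Lw$ is flat, then $w\in\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $I(\theta)t^s=I(s)t^s$ and
$I(\theta)(t^s\log t)=I(s)t^s\log t+I'(s)t^s$. So the equation
$I(\theta)w=-tQw$ determines the terms with exponent $s\neq\sigma_\pm$ from
those with exponents $s-1,s-2,\ldots$, and it leaves $c_\pm$ free. Its right
hand side contains an exponent $\sigma_\pm$ only if $2\nu$ is a positive
integer. In that case it contains a multiple of $t^{\sigma_+}$, which
determines $c_{\log}$ because $I'(\sigma_+)=2\nu\neq0$. Borel's lemma now
gives (i).

For (ii), decrease $a$ so that $a+\mathbb{Z}$ avoids $\re\sigma_\pm$. If
$b\neq\re\sigma$, then $\theta-\sigma$ has the right inverse
$f\mapsto t^\sigma\int^t s^{-\sigma}f(s)\,ds/s$ on $\cA^b$, where the integral
starts at $0$ if $b>\re\sigma$ and at $t_0$ otherwise. As
$I(\theta)w\in\cA^{a+1}$, we obtain
\begin{equation*}
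w-c_+e_+-c_-e_-\in\cA^{a+1}
\end{equation*}
for some $c_\pm\in\cF$. Since $w\in\cA^a$, $c_\pm=0$ unless
$\re\sigma_\pm>a$. Hence $w-w_c\in\cA^{a+1}$, and $L(w-w_c)$ is flat. Repeat
the argument. Once $a>\re\sigma_+$ nothing further is subtracted, so $w$ is a
finite sum of elements of $\cP$ plus a flat function.
\end{proof}

\section{The Cauchy problem}\label{sec:Cauchy}
In this section $\cF=\CI(Y)$. We first compare the data $c_\pm$ of a solution
$w\in\cP$ of $Lw=0$ with the coefficients $g_\pm$ of $u=\rho^{-1}w$. Both
$x/t$ and $x^{n/2-1}\rho$ are smooth and equal to $1$ on $Y$, and
$s_\pm=\sigma_\pm+n/2-1$. So $u$ has the form \eqref{eq:expansion}, its
coefficient of $x^{s_+}\log x$ is $c_{\log}$, and
\begin{equation}\label{eq:data}
g_-=c_-,\qquad g_+=c_++G'c_-,\qquad c_{\log}=Gc_-.
\end{equation}
Here $G=G'=0$ if $2\nu\notin\Nat$, while $G=\Id$ and $G'=0$ if $\nu=0$. If
$2\nu$ is a positive integer, then $G$ and $G'$ are differential operators of
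order at most $2\nu$. Indeed, every $y$-derivative comes with at least one
factor of $t$, both in the recursion given by \eqref{eq:L} and in the Taylor
expansion which changes from one collar to the other.

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Let $Lw=0$. By \eqref{eq:energy-k} and \eqref{eq:Gronwall} with $t_1=t_0$,
$E_k(w)=O(t^{-N})$ for all $k$. The equation controls the higher
$\theta$-derivatives, so $w\in\cA^{-N}$. Lemma~\ref{lemma:Frobenius} gives
$w\in\cP$, which proves \eqref{eq:expansion}.

From now on we work near $Y_+$. If $c_\pm=0$, then $w$ is flat. Letting
$t_1\to0$ in \eqref{eq:Gronwall} gives $w=0$. This proves injectivity.

Given $c$, put $f=Lw_c$, and let $z_\delta$ solve $Lz_\delta=f$ with zero
Cauchy data at $t=\delta$. As $f$ is flat, \eqref{eq:Gronwall} gives
$E_k(z_\delta)\leq C_{jk}t^j$ for $t\geq\delta$ and all $j,k$, uniformly in
$\delta$. For $\delta'<\delta$, the difference $z_\delta-z_{\delta'}$ solves
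the homogeneous equation and has energies $O(\delta^j)$ at $t=\delta$, hence
$O(\delta^{j-N})$ for $t\geq\delta$. Thus $z_\delta$ converges as $\delta\to0$
to a flat solution of $Lz=f$, and $w_c-z$ is an exact solution with data $c$.
By \eqref{eq:data}, this proves surjectivity.

Finally, each coefficient in the expansion of $w$ is the limit as $t\to0$ of a
linear combination of $w(t)$, $\theta w(t)$ and the preceding coefficients. By
induction and the Banach-Steinhaus theorem, it depends continuously on the
Cauchy data. The inverse map is continuous by the open mapping theorem.
\end{proof}

\section{Geometric optics near the boundary}\label{sec:optics}
Fix $\varepsilon=\pm1$, a coordinate patch $O\subset Y$ which is relatively
compact in a larger one, and $\tilde\chi\in\CI_c(O)$. For $t_0$ small, the
eikonal equation
\begin{equation*}
\pa_t\phi=\varepsilon|d_y\phi|_{h_t},\qquad \phi|_{t=0}=y\cdot\eta,
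\end{equation*}
has a smooth solution on $[0,t_0]\times O\times(\RR^{n-1}\setminus0)$,
homogeneous of degree $1$ in $\eta$, with $\det\pa_y\pa_\eta\phi\neq0$. We
also take $t_0$ so small that the points reachable from $\supp\tilde\chi$ in
time $2t_0$, at the maximal propagation speed of $L$, lie in a compact set
$K\subset O$. All amplitudes below are then supported in $y\in K$.

By the eikonal equation,
\begin{equation}\label{eq:conjugate}
e^{-i\phi}Le^{i\phi}=2it^2(\pa_t\phi)\cT+L,\qquad
\cT=\pa_t+\sum_{i=1}^{n-1}\tau_i\pa_{y_i}+\tau_0,
\end{equation}
where the $\tau_i$ are real, smooth up to $t=0$, and homogeneous of degree $0$
in $\eta$. Let $a_0$ solve $\cT a_0=0$ with $a_0|_{t=0}=\tilde\chi$. Put
\begin{equation*}
\omega=(1+|\eta|^2)^{1/2},\qquad r=t\omega.
\end{equation*}
Let $\cM$ be the space of smooth functions on
$(0,t_0]\times O\times\RR^{n-1}$, supported in $y\in K$, which are bounded and
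remain so under any product of the vector fields
\begin{equation}\label{eq:fields}
\theta,\qquad\pa_{y_i},\qquad\omega\pa_{\eta_i}.
\end{equation}
Fix $\psi\in\CI(\RR)$ with $\psi(r)=0$ for $r\leq1$ and $\psi(r)=1$ for
$r\geq2$. Note that $\omega\geq2$ where $r\geq1$, so $|\eta|$ is comparable to
$\omega$ there.

\begin{lemma}\label{lemma:Lax}
There is $a\in\psi(r)a_0+r^{-1}\cM$, vanishing for $r\leq1$, such that
\begin{equation*}
L(e^{i\phi}a)=e^{iy\cdot\eta}f,\qquad f\in r^{-j}\cM\ \text{for all}\ j.
\end{equation*}
\end{lemma}

\begin{proof}
Solve the usual transport equations, starting from $t=t_0$:
\begin{equation*}
2it^2(\pa_t\phi)\cT a_{j+1}=-La_j,\qquad a_{j+1}|_{t=t_0}=0.
\end{equation*}
Then $a_j$ is homogeneous of degree $-j$ and is supported on the rays issuing
from $\supp\tilde\chi$. On $|\eta|=1$ it is $O(t^{-j})$, together with all its
derivatives under $\theta,\pa_y,\pa_\eta$. Indeed, $L$ preserves such bounds.
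So do the change of the $y$ variables and the integrating factor, both smooth
up to $t=0$, which turn $\cT$ into $\pa_t$. The inductive step is thus
$\int_t^{t_0}s^{-j-2}\,ds=O(t^{-j-1})$. We conclude that
$\psi(r)a_j\in r^{-j}\cM$.

Each seminorm of $\psi(r/R)a_j$ in $r^{1-j}\cM$ is $O(1/R)$. Hence, if
$1\leq R_j\to\infty$ fast enough, $a=\sum\psi(r/R_j)a_j$ satisfies
\begin{equation*}
a-\psi(r)\sum_{j\leq J}a_j\in r^{-J-1}\cM\quad\text{for all }J.
\end{equation*}
The operator \eqref{eq:conjugate} sends $\sum_{j\leq J}a_j$ to $La_J$, and it
loses at most one power of $r$ on functions supported in $r\geq1$. Therefore
$e^{-i\phi}L(e^{i\phi}a)\in r^{-J}\cM$ for all $J$.

Finally, $\phi-y\cdot\eta$ is $t$ times a smooth function homogeneous of
degree $1$. So in $r\geq1$, each application of one of the fields
\eqref{eq:fields} to $e^{i(\phi-y\cdot\eta)}$ costs at most a factor of $r$.
Multiplication by this exponential thus preserves rapid decay in $r$.
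\end{proof}

Next we remove the error exactly. Write
$L_\eta=e^{-iy\cdot\eta}Le^{iy\cdot\eta}$, and define $A_\eta$ likewise. These
operators arise from $L$ and $A$ on replacing $D_{y_i}=-\sqrt{-1}\,\pa_{y_i}$
by $\nabla_i=D_{y_i}+\eta_i$. For each $\eta$, let $v$ solve
\begin{equation*}
L_\eta v=-f,\qquad v=\pa_tv=0\ \text{at}\ t=t_0.
\end{equation*}
This is a regular Cauchy problem in $t>0$. Its solution is smooth in
$(t,y,\eta)$, and is supported in $y\in K$ by finite propagation speed.

\begin{lemma}\label{lemma:correction}
We have $v\in r^{-j}\cM$ for every $j>N$.
\end{lemma}

\begin{proof}
Put $v_{\alpha\beta}=\omega^{|\beta|}\pa_y^\alpha\pa_\eta^\beta v$, and
similarly for $f$. Let
\begin{equation*}
\mathcal E_k=\sum_{|\alpha|+|\beta|\leq k}E(e^{iy\cdot\eta}v_{\alpha\beta}),
\qquad \mathcal E_{-1}=0.
\end{equation*}
Thus $\mathcal E_k$ controls the $L^2$ norms of $v_{\alpha\beta}$,
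$\theta v_{\alpha\beta}$ and $t\nabla_iv_{\alpha\beta}$. Differentiate the
equation, with $|\alpha|+|\beta|\leq k$. Then
$L_\eta v_{\alpha\beta}+f_{\alpha\beta}$ is a sum of bounded multiples of
\begin{equation*}
t^2\nabla_i\nabla_lv',\qquad t^2\omega\nabla_lv',\qquad t^2\omega^2v',
\qquad tv',
\end{equation*}
where $v'=v_{\alpha'\beta'}$ with $|\alpha'|+|\beta'|<k$. The first of these
equals $t(t\nabla_lD_{y_i}v')+t\eta_i(t\nabla_lv')$, so its norm is at most
$C(t\mathcal E_k+r\mathcal E_{k-1})$. The others have norm at most
$C(r+r^2)\mathcal E_{k-1}$. By \eqref{eq:energy}, for every $j$,
\begin{equation*}
|\theta\mathcal E_k|\leq(N+C_kt)\mathcal E_k+C_k(r+r^2)\mathcal E_{k-1}
+C_{jk}r^{-j},
\end{equation*}
with constants independent of $\eta$.

Suppose that $\mathcal E_{k-1}=O(r^{-j})$ for \emph{all} $j>N$. Then the same
is true of $(r+r^2)\mathcal E_{k-1}$. As $\mathcal E_k(t_0)=0$,
\eqref{eq:Gronwall} yields
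\begin{equation*}
\mathcal E_k(t)\leq C\int_t^{t_0}\Big(\frac st\Big)^N(s\omega)^{-j}\,
\frac{ds}{s}\leq\frac{C}{j-N}\,r^{-j},\qquad j>N.
\end{equation*}
By induction this holds for all $k$. Sobolev embedding gives the required
pointwise bounds on $v_{\alpha\beta}$ and $\theta v_{\alpha\beta}$. The higher
$\theta$-derivatives are estimated from
$\theta^2v=\theta v-qv-t^2A_\eta v-f$, since $t^2A_\eta$ costs only a factor
of $r^2$.
\end{proof}

We now have exact solutions
\begin{equation}\label{eq:p}
L(e^{iy\cdot\eta}p)=0,\qquad p=e^{i(\phi-y\cdot\eta)}a+v.
\end{equation}
To find their data we use $r$ as the time variable. Let
$\tilde p(r,y,\eta)=p(r/\omega,y,\eta)$, and note that $\theta=r\pa_r$.

The model is the equation $(I(\theta)+r^2)H=0$, whose solutions are
$\sqrt r$ times Bessel functions of order $\nu$. We recall two classical facts
\cite[Chapters~III and VII]{Watson}. Near $r=0$ each solution has an expansion
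of type $\cP$, and is determined by its data. The Hankel functions provide a
basis of solutions $H^\varepsilon$, $\varepsilon=\pm1$, with
$H^\varepsilon=e^{i\varepsilon r}+O(1/r)$ as $r\to\infty$. Hence, if
$d^\varepsilon_\pm$ are the data of $H^\varepsilon$,
\begin{equation}\label{eq:Hankel}
\text{the $2\times2$ matrix $(d^\varepsilon_\pm)$ is invertible.}
\end{equation}

\begin{lemma}\label{lemma:symbols}
As a function of $r\in(0,t_0]$ with values in $\cF=S^0$, $\tilde p$ belongs to
$\cP$. Let $b_\pm\in S^0$ be its data and $b_{\log}\in S^0$ its logarithmic
coefficient, and let $\mu=|\eta|_{h_0}/\omega$. As $|\eta|\to\infty$,
uniformly in $y$,
\begin{equation}\label{eq:limits}
b_-=\tilde\chi\,d^\varepsilon_-\mu^{\sigma_-}+o(1),\qquad
b_+-b_{\log}\log\mu=\tilde\chi\,d^\varepsilon_+\mu^{\sigma_+}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
In the variable $r$, \eqref{eq:p} reads
\begin{equation}\label{eq:scaled}
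\big(I(\theta)+r^2\omega^{-2}A_\eta(r/\omega)+q(r/\omega,y)-q_0\big)
\tilde p=0.
\end{equation}
This operator has the form required in Lemma~\ref{lemma:Frobenius}, with
$\cF=S^0$. For $r\leq1$ we have $p=v$. Differentiation in $\eta$ at fixed $r$
turns $\omega\pa_{\eta_i}$ into
$\omega\pa_{\eta_i}-(\pa_{\eta_i}\omega)\theta$, so
Lemma~\ref{lemma:correction} gives $\tilde p\in\cA^{-N-1}$. Therefore
$\tilde p\in\cP$.

It suffices to prove \eqref{eq:limits} along some subsequence of an arbitrary
sequence $(y_k,\eta_k)$ with $y_k\in K$ and $|\eta_k|\to\infty$. The functions
$\tilde p(\cdot,y_k,\eta_k)$ are defined on intervals exhausting $(0,\infty)$.
On compact $r$-intervals, all derivatives of $\tilde p$ in $r$ and $y$ are
bounded. Passing to a subsequence, we may assume that $y_k\to y_*$,
$\mu(y_k,\eta_k)\to\mu_*>0$, and $\tilde p(\cdot,y_k,\eta_k)\to p_*$ in
$\CI(0,\infty)$. By \eqref{eq:scaled},
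\begin{equation*}
(I(\theta)+\mu_*^2r^2)p_*=0.
\end{equation*}
For $r\geq2$ the two preceding lemmas give
$|p-e^{i(\phi-y\cdot\eta)}a_0|\leq C/r$. For fixed $r$,
$e^{i(\phi-y\cdot\eta)}a_0\to\tilde\chi(y_*)e^{i\varepsilon\mu_*r}$ along the
sequence. This identifies the limit:
$p_*(r)=\tilde\chi(y_*)H^\varepsilon(\mu_*r)$.

Since $\tilde p\in\cP$, its two smooth factors, evaluated at $(y_k,\eta_k)$,
are bounded in $\CI([0,t_0])$. They converge along a further subsequence. So
$b_\pm$ and $b_{\log}$ converge to the corresponding coefficients of
$\tilde\chi(y_*)H^\varepsilon(\mu_*r)$, and this is \eqref{eq:limits}.
\end{proof}

\section{The scattering operator}\label{sec:scattering}
Besides the calculus of Fourier integral operators \cite{FIO1}, we use three
standard facts. None of them involves the behavior of $P$ at $\pa X$.
\begin{enumerate}
\item If $m\in S^k(\RR)$, then $m(\Lambda)\in\Psi^k(Y)$, with symbol
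$m(|\eta|_{h_0})$ modulo $S^{k-1}$ \cite[Section~XII.1]{Taylor}. This applies
to complex powers of $\Lambda$, and to $\log\Lambda$ with any $k>0$.
\item The solution of $Pu=0$ in $X^\circ$ with Cauchy data $(u_0,u_1)$ on $S$
is $\cK_0u_0+\cK_1u_1$, where $\cK_j$ is a Fourier integral operator of order
$-j-1/4$. Its canonical relation joins $\xi\in T^*S\setminus o$ to the
bicharacteristics through the two null covectors
$\zeta_\ell(\xi)\in\Sigma_\ell$ which restrict to $\xi$. Restriction to a
spacelike hypersurface composes transversally with such operators and raises
the order by $1/4$ \cite[Section~5.1]{Duistermaat}.
\item If $Pu$ is smooth, then $\WF(u)$ is a union of bicharacteristics. If a
Fourier integral operator as in (ii) is annihilated by $P$, then its principal
symbol satisfies a homogeneous linear transport equation along them
\cite[Theorems~6.1.1 and 5.3.1]{FIO2}.
\end{enumerate}

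Choose a finite partition of unity $\chi_i$ on $Y_+$ subordinate to coordinate
patches, and cutoffs $\tilde\chi_i$ equal to $1$ near $\supp\chi_i$. Let
$p_{i\ell}$ be the amplitude \eqref{eq:p} built from $\tilde\chi_i$, with the
sign $\varepsilon$ for which $d_{t,y}\phi\in\Sigma_\ell$. For
$\varphi\in\CI(Y_+)$ set
\begin{equation}\label{eq:W}
W_\ell\varphi=\rho^{-1}\sum_i(2\pi)^{1-n}\int e^{iy\cdot\eta}
p_{i\ell}(t,y,\eta)\,\widehat{\chi_i\Lambda^{-1}\varphi}(\eta)\,d\eta.
\end{equation}
This solves $Pu=0$ exactly in the collar of $Y_+$, and we extend it to a
solution on $X^\circ$. Write
$W(\varphi_1,\varphi_2)=W_1\varphi_1+W_2\varphi_2$. We compute first the data
of $W$ at $Y_+$, and then its Cauchy data.

\begin{prop}\label{prop:B}
The map $B$ which sends $(\varphi_1,\varphi_2)$ to the normalized data
$\cN(g_+,g_-)|_{Y_+}$ of $W(\varphi_1,\varphi_2)$ is an elliptic
pseudodifferential operator of order $0$.
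\end{prop}

\begin{proof}
By the continuity in Theorem~\ref{thm:asymp}, we may take data under the
integral sign in \eqref{eq:W}. Substituting $r=t\omega$ in the expansion of
$\tilde p$ shows that the coefficients $c_-$, $c_+$, $c_{\log}$ of $p$ are
\begin{equation*}
\omega^{\sigma_-}b_-,\qquad\omega^{\sigma_+}(b_++b_{\log}\log\omega),\qquad
\omega^{\sigma_+}b_{\log}.
\end{equation*}
So the coefficients of $\rho W_\ell\varphi$ are obtained by applying
pseudodifferential operators with these symbols to
$\chi_i\Lambda^{-1}\varphi$ and summing over $i$. In the combination
$c_+-(\log\Lambda)c_{\log}$ the unbounded logarithms cancel: by (i), its
symbol is
\begin{equation*}
\omega^{\sigma_+}(b_+-b_{\log}\log\mu)\quad\text{modulo }
S^{\re\sigma_+-1/2}.
\end{equation*}
Since $n/2-s_\pm=1-\sigma_\pm$, the map
$B_0:(\varphi_1,\varphi_2)\mapsto\cN(c_+,c_-)$ is pseudodifferential of order
$0$. By \eqref{eq:limits} and $\sum\tilde\chi_i\chi_i=1$, its symbol tends to
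the constant matrix $(d^\varepsilon_\pm)$ as $|\eta|\to\infty$. So $B_0$ is
elliptic by \eqref{eq:Hankel}. Finally, \eqref{eq:data} gives
\begin{equation*}
B=\begin{bmatrix}\Id&\Lambda^{1-\sigma_+}G'\Lambda^{\sigma_--1}\\
0&\Id\end{bmatrix}B_0,
\end{equation*}
and the off-diagonal entry has order $0$.
\end{proof}

\begin{prop}\label{prop:interior}
The operator $W_\ell$ extends to distributions, and
$\WF(W_\ell\varphi)\subset\Sigma_\ell$. The operator
$F_\ell:\varphi\mapsto\Lambda_S(W_\ell\varphi|_S)$ is an elliptic Fourier
integral operator of order $0$, associated to the flow in $\Sigma_\ell$ from
$Y_+$ to $S$. Moreover,
\begin{equation}\label{eq:RW}
R_SW\equiv M\diag(F_1,F_2),
\end{equation}
with $M$ an elliptic $2\times2$ pseudodifferential operator of order $0$ on
$S$.
\end{prop}

\begin{proof}
Let $C_\ell$ be the relation which joins a covector on $Y_+$ to the points of
the corresponding bicharacteristic in $\Sigma_\ell$. In the collar it is
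parameterized by $\phi(t,y,\eta)-y'\cdot\eta$. On compact subsets of $t>0$,
$r$ is comparable to $\omega$, so $v\in S^{-\infty}$ and, for large $\eta$,
$a-a_0\in S^{-1}$. Thus in the open collar $W_\ell$ is a Fourier integral
operator of order $-5/4$ associated to $C_\ell$.

Its principal symbol is unchanged if $p$ is replaced by
$e^{i(\phi-y\cdot\eta)}a_0$. After this replacement, the restrictions of
$\rho W_\ell\Lambda$ to the slices form a family of Fourier integral operators
on $Y_+$ whose phases and amplitudes are smooth up to $t=0$. At $t=0$ the
operator is the identity. So the symbol is elliptic for small $t$.

Now apply (ii) to the Cauchy data of $W_\ell$ on one slice. It shows that on
$X^\circ$, $W_\ell$ is a sum of two Fourier integral operators. One is
associated to $C_\ell$, the other to a flow-out in the opposite half cone. The
latter is smoothing in the collar, hence everywhere by (iii). The former is
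elliptic everywhere, again by (iii). This proves the claims about
$\WF(W_\ell\varphi)$ and $F_\ell$.

The operator $\varphi\mapsto VW_\ell\varphi|_S$ is associated to the same
graph as $F_\ell$. Composing it with a parametrix of $F_\ell$ gives
\eqref{eq:RW}, where $M$ has principal symbol
\begin{equation*}
\begin{bmatrix}1&1\\ i\zeta_1(V)/|\xi|&i\zeta_2(V)/|\xi|\end{bmatrix},
\qquad\zeta_\ell=\zeta_\ell(\xi).
\end{equation*}
This is invertible, because $\zeta_1-\zeta_2$ is a nonzero conormal to $S$ and
$V$ is transversal to $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FIO}]
Let $\mathcal D$ be the map $R_Su\mapsto\cN(g_+,g_-)|_{Y_+}$, so that
$\mathcal DR_SW=B$. By Theorem~\ref{thm:asymp}, $\mathcal D$ is an isomorphism
of $\CI$ spaces. In particular, $\mathcal D$ composed on the right with a
smoothing operator is smoothing. Applying a parametrix of \eqref{eq:RW} on the
right therefore gives
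\begin{equation*}
\mathcal D\equiv B\diag(F_1^{-1},F_2^{-1})M^{-1}.
\end{equation*}
This is the last claim of the theorem for $Y_+$. The same construction at
$Y_-$ gives operators $W'_\ell$, $W'$, $B'$, $F'_\ell$, $\mathcal D'$, still
labelled so that $W'_\ell$ corresponds to $\Sigma_\ell$, and proves the claim
for $Y_-$.

As $R_SW'$ has a parametrix, there is a matrix $(U_{k\ell})$ of operators,
continuous on smooth functions and on distributions, with
$R_SW\equiv R_SW'(U_{k\ell})$. Thus for every distribution $\varphi$ on $Y_+$,
the solution
\begin{equation*}
W_\ell\varphi-W'_1U_{1\ell}\varphi-W'_2U_{2\ell}\varphi
\end{equation*}
has smooth Cauchy data, so it is smooth. For $k\neq\ell$ it follows that
$\WF(W'_kU_{k\ell}\varphi)\subset\Sigma_1\cap\Sigma_2=\emptyset$. Restricting
to $S$ and using the ellipticity of $F'_k$, we see that $U_{k\ell}$ is
smoothing for $k\neq\ell$, and that
\begin{equation*}
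U_{\ell\ell}\equiv U_\ell:=(F'_\ell)^{-1}F_\ell.
\end{equation*}
This is an elliptic Fourier integral operator of order $0$ associated to the
graph of $\kappa_\ell$.

Apply $\mathcal D'=\tilde\cS\mathcal D$ to
$R_SW\equiv R_SW'\diag(U_1,U_2)$. The result is
\begin{equation*}
\tilde\cS B\equiv B'\diag(U_1,U_2),
\end{equation*}
and \eqref{eq:factor} follows from Proposition~\ref{prop:B}. By
Theorem~\ref{thm:asymp}, $\tilde\cS$ is invertible on $\CI$. Its inverse is
obtained by exchanging $Y_+$ and $Y_-$, so it has the same form, and
$\tilde\cS$ is an isomorphism $H^s(Y_+)^2\to H^s(Y_-)^2$ for every $s$.
Finally, $\cN$ and $\cN^{-1}$ are matrices of pseudodifferential operators, so
$\cS=\cN^{-1}\tilde\cS\cN$ is a Fourier integral operator with the same
canonical relation.
\end{proof}

\end{document}
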